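\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{Rm}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{RIGIDITY AND FLEXIBILITY OF CONSTANT ANGLE SUBMANIFOLDS IN PRODUCT SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the constant angle surfaces of class $C^{1,\alpha}$ in a product $M^2(c_1)\times M^2(c_2)$ of space forms, for every $\alpha>0$. This extends the classification of smooth surfaces by Dillen and Kowalczyk. The range of exponents is optimal: in every dimension $n\geq2$ we construct constant angle submanifolds of class $C^1$ that are nowhere of class $C^{1,\alpha}$. As a consequence we determine, for all $n\ge2$, $c_1$ and $c_2$, exactly which angles in $(0,\frac\pi2)$ belong to a complete $n$-dimensional constant angle submanifold of class $C^1$ in $M^n(c_1)\times M^n(c_2)$.
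\end{abstract}

\maketitle

\section{Introduction}

Constant angle surfaces in $M^2(c)\times\R$ were described in \cite{DFVV} and \cite{DM}. Dillen and Kowalczyk \cite{DK} treated smooth surfaces in $M^2(c_1)\times M^2(c_2)$, where there are two angles, and showed that these surfaces come from curves or from equations of sine-Gordon type. The flat case is studied in \cite{BDOR}, and recent results on hypersurfaces of higher dimensional products can be found in \cite{CT}. A constant angle surface is in general the graph of a map with constant singular values. Such maps are known in elasticity as maps with constant principal strains; see DeTurck and Yang \cite{DY} for local existence, Gevirtz \cite{G1,G2} for the plane, and Chuaqui and Gevirtz \cite{CG} for curved surfaces, including a description of all such maps of the hyperbolic plane onto itself.

The definition of the angles involves only first derivatives, but all classification results known to us use second derivatives. At the other extreme there are many Lipschitz maps whose singular values are constant almost everywhere \cite{MS,ADD}, but the graphs obtained in this way need not have continuous tangent planes. Here we find where rigidity ends on the H\"older scale. Theorem \ref{T1} classifies the constant angle surfaces of class $C^{1,\alpha}$, for any $\alpha>0$, around every point. In the main case they are automatically of class $C^{1,1}$, and they correspond to arbitrary pairs of curves of bounded geodesic curvature. Theorem \ref{T2} shows that this fails for $\alpha=0$. It is an approximation theorem of Nash--Kuiper type, valid in all dimensions, for arbitrary metrics on the factors and for angles of any multiplicities, provided they are not all equal. In Theorem \ref{T3} we use it to list the possible angles of complete constant angle submanifolds $M^n$ of $M^n(c_1)\times M^n(c_2)$. For spheres the answer involves the Radon--Hurwitz numbers.

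The rigidity proof compares a principal line with two nearby curves, one on either side. This is modelled on an argument of Dafermos \cite{D} for scalar balance laws. The construction follows the iteration of Nash \cite{N1}, with phases localized as in \cite{DS}. Two families of characteristic waves with a second order corrector were used by Chen, Vasseur and Yu \cite{CVY} to construct continuous solutions of certain $2\times2$ hyperbolic systems. They assume that the self-interaction of each wave is small. In our problem it is not, and we rely instead on the factorization \eqref{key}. Trigonometric building blocks also occur in the recent counterexamples to the Loewner and Carath\'eodory conjectures announced by Alp\"oge, who credits Smith; see \cite{AU}.

\section{Preliminaries}

\subsection{Angles and graphs}
Let $N_1$ and $N_2$ be smooth Riemannian manifolds of dimension $n\geq2$, and let $M^n$ be a connected $C^1$-immersed submanifold of $N_1\times N_2$. At each point the differentials of the two projections $M^n\to N_j$ have singular values $\cos\theta_i$ and $\sin\theta_i$ respectively, where $\frac\pi2\geq\theta_1\geq\dots\geq\theta_n\geq0$. For $n=2$ these are the angle functions of \cite{DK}.

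\begin{defi}
$M^n$ is a constant angle submanifold if $\theta_1,\dots,\theta_n$ are constant.
\end{defi}

If $\theta_1<\frac\pi2$, then $M^n$ is locally the graph of a map $f$ from $N_1$ to $N_2$. This map is as regular as $M^n$, and $df$ has singular values $\sigma_i=\tan\theta_i$. All H\"older and Lipschitz conditions are meant locally, and $M^n(c)$ denotes the simply connected space form of curvature $c$.

\subsection{Principal frames}\label{frames}
Let $n=2$, let $f$ be a $C^1$ map with constant singular values $\sigma_1>\sigma_2>0$, and put $r=\sigma_1/\sigma_2$. Choose local isothermal coordinates in which $f$ preserves orientation, and write the metrics as $e^{2\nu}|dz|^2$ and $e^{2\wt\nu}|d\wt z|^2$, with $z=x+iy$. The Jacobian matrix of $f$ is
\begin{equation}\label{Df}
Df=w\,R_{\wt\vt}\,\diag(\sigma_1,\sigma_2)\,R_{-\vt},\qquad w=e^{\nu-\wt\nu\circ f},
\end{equation}
where $R_\vt$ is the rotation through $\vt$. The angles $\vt,\wt\vt$ are locally smooth functions of $Df$, while $w$ is as regular as $f$ itself. Let $e_1=e^{-\nu+i\vt}$, $e_2=ie_1$, and let $\omega^1,\omega^2$ be the dual forms. Then $df(e_j)=\sigma_j\wt e_j$ for an orthonormal frame $\wt e_1,\wt e_2$. A \emph{$j$-line} is a $C^1$ integral curve of $e_j$. By Peano's theorem there is one through every point; we do not assume that it is unique.

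Put $\rho=\nu_x\,dy-\nu_y\,dx$, and let $\wt\rho$ be the pull-back by $f$ of the corresponding form on $N_2$. The connection forms of the two frames are the distributions $\omega=d\vt+\rho$ and $\wt\omega=d\wt\vt+\wt\rho$. Define functions $\phi,\psi$ and forms $\Phi,\Psi$ by
\[
\vt=\phi+\psi,\qquad \wt\vt=r\phi+r^{-1}\psi,\qquad \omega=\Phi+\Psi,\qquad\wt\omega=r\Phi+r^{-1}\Psi .
\]
Then $\Phi=d\phi+\rho_1$ and $\Psi=d\psi+\rho_2$ with continuous forms $\rho_j$, so $\Phi$ and $\Psi$ can be integrated over $C^1$ arcs. Let $K_1$ be the Gaussian curvature of $N_1$, and $K_2$ that of $N_2$ composed with $f$. From $d\rho=-K_1\,\omega^1\wedge\omega^2$ and $d\wt\rho=-\sigma_1\sigma_2K_2\,\omega^1\wedge\omega^2$ we get
\begin{equation}\label{kappa}
d\rho_j=-\kappa_j\,\omega^1\wedge\omega^2,\qquad
\kappa_1=\frac{\sigma_2^2(\sigma_1^2K_2-K_1)}{\sigma_1^2-\sigma_2^2},\qquad
\kappa_2=\frac{\sigma_1^2(K_1-\sigma_2^2K_2)}{\sigma_1^2-\sigma_2^2},
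\end{equation}
in the sense of distributions. By mollification, Stokes' formula holds for every continuous $1$-form whose distributional differential is continuous.

Suppose now that $f\in C^{1,\alpha}$ with $\alpha>\frac12$. Multiplication extends to a continuous map $C^\alpha\times C^{\alpha-1}\to C^{\alpha-1}$, where $C^{\alpha-1}=B^{\alpha-1}_{\infty,\infty}$; see \cite[Section 2.8]{BCD}. Mollifications of a $C^\alpha$ function converge in $C^{\alpha'}$ for $\frac12<\alpha'<\alpha$. Hence the product and chain rules hold for $C^\alpha$ functions. Differentiating $\omega^1+i\omega^2=e^{\nu-i\vt}dz$ and $\sigma_1\omega^1+i\sigma_2\omega^2=e^{\wt\nu\circ f-i\wt\vt}df$, we find
\[
d\omega^1=\omega\wedge\omega^2=r^{-1}\wt\omega\wedge\omega^2,\qquad d\omega^2=-\omega\wedge\omega^1=-r\,\wt\omega\wedge\omega^1 .
\]
So for $\alpha>\frac12$ we have
\begin{equation}\label{structure}
\Phi\wedge\omega^1=0,\qquad\Psi\wedge\omega^2=0,\qquad d\omega^1=\Phi\wedge\omega^2,\qquad d\omega^2=-\Psi\wedge\omega^1 .
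\end{equation}

\section{Constant angle surfaces}

In this section $N_1$ and $N_2$ are arbitrary smooth Riemannian surfaces and $f$ is as in Section \ref{frames}. We work in a fixed small coordinate neighbourhood, on which the constants may depend. Lengths and inner products are Euclidean.

\subsection{Estimates along the principal lines}
The following estimate uses the fact that no curve is stretched more than a $1$-line.

\begin{Pro}\label{along}
Let $f\in C^{1,\alpha}$ with $0<\alpha\leq\frac12$, and put $\beta=\alpha/(1-\alpha-\alpha^2)$. If $\gamma$ is a $1$-line of small length $L$, then $|\int_\gamma\Psi|\leq CL^\beta$. If $\gamma$ is a $2$-line of small length $L$, then $|\int_\gamma\Phi|\leq CL^\beta$.
\end{Pro}

\begin{proof}
Let $\gamma$ be a $1$-line, parametrized by arc length on $[0,L]$. Define $\ell,\ep,E$ by
\[
L=\ell^{1-\alpha-\alpha^2},\qquad\ep=\ell^{1+\alpha/2},\qquad E=\ep^{2\alpha}=\ell^{2\alpha+\alpha^2}.
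\]
Then $\ell\ep^{\alpha-1}\to0$ as $L\to0$, and
\begin{equation}\label{scales}
LE=\ell^{1+\alpha}\leq E,\qquad \ell^2\ep^{\alpha-1}\leq\ell^{1+2\alpha}\ep^{\alpha-1}\leq E .
\end{equation}
Extend $\vt\circ\gamma$ and $\wt\vt\circ\gamma$ by constants and mollify them at scale $\ep$. The resulting functions $\vt_\ep,\wt\vt_\ep$ differ from the original ones by $O(\ep^\alpha)$, and their derivatives are $O(\ep^{\alpha-1})$. Put $T=e^{i\vt_\ep}$, $N=iT$, $\wt T=e^{i\wt\vt_\ep}$ and $\wt N=i\wt T$. For $t=\pm\ell$ consider
\[
\gamma_t=\gamma+\frac{t}{w(\gamma)}N,\qquad V=f\circ\gamma_t-f\circ\gamma .
\]
The $T$-component of $\gamma_t'$ is $1-t\vt_\ep'/w(\gamma)+O(\ep^{2\alpha})$, which is close to $1$. Its $N$-component is $O(\ep^\alpha+\ell)$. Since $w\in C^{1,\alpha}$, we have $w(\gamma_t)=w(\gamma)+t\,\partial_{i\gamma'}\log w+O(\ell^{1+\alpha})$. Therefore, by \eqref{scales},
\begin{equation}\label{length}
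w(\gamma_t)|\gamma_t'|=w(\gamma)-t\vt_\ep'+t\,\partial_{i\gamma'}\log w+O(E).
\end{equation}
On the segment from $\gamma(s)$ to $\gamma_t(s)$, the differences $a=\vt-\vt_\ep(s)$ and $\wt a=\wt\vt-\wt\vt_\ep(s)$ are $O(\ell^\alpha)$. By \eqref{Df} we have there $\langle Df\,N,\wt T\rangle=O(\ell^\alpha)$ and
\[
\langle Df\,N,\wt N\rangle=w\,(\sigma_2\cos a\cos\wt a+\sigma_1\sin a\sin\wt a)=\sigma_2w(\gamma(s))+O(\ell^{2\alpha}).
\]
Hence $\langle V,\wt T\rangle=O(\ell^{1+\alpha})$ and $\langle V,\wt N\rangle=\sigma_2t+O(\ell^{1+2\alpha})$. The operator norm of $Df$ is $\sigma_1w$. Integrating by parts and using \eqref{scales}, we get
\begin{align*}
\sigma_1\int_0^Lw(\gamma_t)|\gamma_t'|&\geq\int_0^L\langle(f\circ\gamma_t)',\wt T\rangle\\
&=\sigma_1\int_0^Lw(\gamma)\cos(\wt\vt-\wt\vt_\ep)+\Big[\langle V,\wt T\rangle\Big]_0^L-\int_0^L\wt\vt_\ep'\,\langle V,\wt N\rangle\\
&=\sigma_1\int_0^Lw(\gamma)-\sigma_2t\int_0^L\wt\vt_\ep'+O(\ell^{1+\alpha}).
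\end{align*}
Insert \eqref{length} and use both signs of $t$. This gives
\[
\Big|\int_0^L\big(r\vt_\ep'-\wt\vt_\ep'-r\,\partial_{i\gamma'}\log w\big)\Big|\leq C\ell^\alpha=CL^\beta .
\]
Now $\rho(\gamma')=-\partial_{i\gamma'}\nu$, and $\wt\rho(\gamma')=-r\,\partial_{i\gamma'}(\wt\nu\circ f)$ by \eqref{Df}. So, up to $O(\ep^\alpha)$, the integral equals $\int_\gamma(r\omega-\wt\omega)=(r-r^{-1})\int_\gamma\Psi$. This proves the first estimate.

The image of a $2$-line is a line of maximal stretching for $f^{-1}$. The first estimate, applied to $f^{-1}$, therefore bounds the integral of $r\wt\omega-\omega=(r^2-1)\Phi$ over a $2$-line.
\end{proof}

\subsection{Estimates across the principal lines}
If $\phi$ differed too much at two nearby points, the $2$-lines through them would soon meet, and this would contradict Proposition \ref{along}. Because $\beta>\alpha/(1-\alpha)$, this improves the exponent.

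\begin{Pro}\label{across}
If $f\in C^{1,\alpha}$ with $0<\alpha\leq\frac12$, then $f\in C^{1,\alpha'}$ with $\alpha'=\alpha+\frac12\alpha^3$.
\end{Pro}

\begin{proof}
Let $p,p'$ be points at a small distance $h$, and put $\Delta=\phi(p')-\phi(p)$ and $L=h^{1-\alpha'}$. Since $\alpha'(1-\alpha^2)\leq\alpha$ and $1-\alpha'\geq\alpha/2$, we have
\begin{equation}\label{gain}
L^\beta\leq h^{\alpha'},\qquad(hL^\alpha)^\alpha\leq h^{\alpha'} .
\end{equation}
Translate and rotate the coordinates so that $p=0$ and $\vt(p)=0$. This changes $\phi$ and $\psi$ by constants. On the disc of radius $10L$ we then have $\vt=O(L^\alpha)$. Choose $2$-lines $x=\xi_0(y)$ through $p$ and $x=\xi_1(y)$ through $p'$, defined for $|y|\leq L$. Write $p_j(y)=(\xi_j(y),y)$ and $\xi=\xi_1-\xi_0$. Then $\xi_j'=-\tan\vt(p_j(y))$ and $|\xi(0)|\leq2h$.

Suppose that $|\xi|\leq3h$ between $0$ and $y$. By Stokes' formula and \eqref{kappa}, the integrals of $\rho_1$ over the arcs from $p$ to $p_0(y)$ and from $p'$ to $p_1(y)$ differ by $O(h)$. So Proposition \ref{along} gives
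\begin{equation}\label{dphi}
\phi(p_1(y))-\phi(p_0(y))=\Delta+O(h)+O(L^\beta).
\end{equation}
A $1$-line starting at $p_0(y)$ reaches the abscissa $\xi_1(y)$ after length $O(h)$, at a distance $O(hL^\alpha)$ from $p_1(y)$. Hence
\[
\psi(p_1(y))-\psi(p_0(y))=O\big(h+h^\beta+(hL^\alpha)^\alpha\big).
\]
By \eqref{gain} we conclude that $\vt(p_1(y))-\vt(p_0(y))=\Delta+O(h^{\alpha'})$.

Assume that $|\Delta|\geq C_1h^{\alpha'}$ for a large constant $C_1$. As long as $|\xi|\leq3h$, the derivative $\xi'$ has a fixed sign and $|\xi'|\geq|\Delta|/2\geq4h/L$. Moving from $y=0$ in the direction in which $|\xi|$ decreases, we reach a zero of $\xi$ with $|y|\leq L/2$. There the left side of \eqref{dphi} vanishes, which is impossible for large $C_1$. So $\phi\in C^{\alpha'}$. Interchanging the two families of lines gives $\psi\in C^{\alpha'}$, and \eqref{Df} finishes the proof.
\end{proof}

\subsection{Lipschitz continuity of the tangent plane}

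\begin{Pro}\label{lip}
If $f\in C^{1,\alpha}$ for some $\alpha>0$, then $f\in C^{1,1}$. Moreover $\Psi$ has integral zero over every $1$-line, and $\Phi$ has integral zero over every $2$-line.
\end{Pro}

\begin{proof}
After finitely many applications of Proposition \ref{across} we may assume that $\alpha>\frac12$, so that \eqref{structure} holds. Proposition \ref{along} with exponent $\frac12$ has $\beta=2$. Dividing a line into short arcs, we obtain the second assertion.

Rotate both coordinate systems so that $\vt=\wt\vt=0$ at a given point, and work in a square around it on which $|\phi|$ and $|\psi|$ are small. Take two points near its centre on a horizontal line, which we call $y=0$. Choose $2$-lines through them, defined on a fixed interval $|y|\leq y_0$. We use the notation $p_j$, $\xi_j$, $\xi$, $\Delta$ of the previous proof, with $\xi(0)=h>0$. Put
\[
\hat\phi(x,y)=\phi(x,y)-\phi(p_0(y)).
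\]
The function $\phi(p_0(y))$ has derivative $-\rho_1(p_0'(y))$. So $d\hat\phi-\Phi$ and $d\psi-\Psi$ are continuous forms, with bounds independent of the chosen lines.

Let $J(t)=\sum_{j\geq0}(-t)^j/(j!)^2$, so that $tJ''+J'+J=0$. Define
\[
\Xi=\eta\,\omega^1+q\,\omega^2,\qquad\eta=J(\hat\phi\psi),\qquad q=\hat\phi\,J'(\hat\phi\psi).
\]
As functions of $(\hat\phi,\psi)$, the coefficients satisfy $\eta_\psi=q$ and $q_{\hat\phi}=-\eta$. By \eqref{structure}, the form $d\Xi$ differs by a continuous, uniformly bounded form from
\[
(\eta_\psi-q)\,\Psi\wedge\omega^1+(q_{\hat\phi}+\eta)\,\Phi\wedge\omega^2=0 .
\]
The function $\Xi(\partial_x)$ lies between two positive constants. Hence
\[
W(y)=\int_{\xi_0(y)}^{\xi_1(y)}\Xi(\partial_x)\,dx
\]
is comparable to $\xi(y)$. The form $\omega^1$ vanishes on both $2$-lines, and $q$ vanishes on the first. Stokes' formula therefore gives
\[
W'(y)=-c(y)\,\hat\phi(p_1(y))+O(|\xi(y)|),
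\]
where $c(y)=-J'(\hat\phi\psi)\,\omega^2(p_1'(y))$ is bounded below by a positive constant.

As long as $0\leq W\leq2W(0)$ we have $\xi=O(h)$. Formula \eqref{dphi}, which now holds without its last term, then gives $\hat\phi(p_1(y))=\Delta+O(h)$. Suppose that $\Delta\geq C_1h$ with $C_1$ large. Then $W$ decreases for $y>0$ at a rate at least proportional to $\Delta$, so it vanishes before $y_0$. At that height the lines meet and $\hat\phi(p_1(y))=0$, a contradiction. The case $\Delta\leq-C_1h$ is excluded in the same way with $y<0$.

Thus $\phi$ is uniformly Lipschitz along horizontal lines. It is also uniformly Lipschitz along $2$-lines, so it is Lipschitz. The same argument for the frame $(e_2,-e_1)$ shows that $\psi$ is Lipschitz. By \eqref{Df}, $f\in C^{1,1}$.
\end{proof}

\section{Existence results}

\subsection{Surfaces determined by two curves}
Let $N_j=M^2(c_j)$ and $0<\theta_2<\theta_1<\frac\pi2$, and put $\sigma_j=\tan\theta_j$. Then \eqref{kappa}, with $K_j=c_j$, defines constants $\kappa_1,\kappa_2$. For bounded measurable functions $k_1,k_2$ defined near $0\in\R$, consider the problem
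\begin{equation}\label{goursat}
\begin{gathered}
A_v=-PB,\qquad P_v=\kappa_1AB,\qquad B_u=QA,\qquad Q_u=-\kappa_2AB,\\
A(u,0)=1,\qquad P(u,0)=k_1(u),\qquad B(0,v)=1,\qquad Q(0,v)=k_2(v),
\end{gathered}
\end{equation}
understood in integrated form. Consider also the following equations for maps $X_j$ into $M^2(c_j)$ and orthonormal frames along them:
\begin{equation}\label{frameeq}
\begin{aligned}
dX_1&=A\,du\,e_1+B\,dv\,e_2,&\nabla e_1&=(P\,du+Q\,dv)\,e_2,\\
dX_2&=\sigma_1A\,du\,\wt e_1+\sigma_2B\,dv\,\wt e_2,\qquad&\nabla\wt e_1&=(rP\,du+r^{-1}Q\,dv)\,\wt e_2 .
\end{aligned}
\end{equation}
For smooth data, \eqref{goursat} is a form of the compatibility equations used in \cite{CG} and \cite{DK}.

\begin{Pro}\label{exist}
Near the origin, \eqref{goursat} has a unique bounded solution, and \eqref{frameeq} has a Lipschitz solution, which is unique up to isometries of the factors. The image $M(k_1,k_2)$ of $(X_1,X_2)$ is a constant angle surface of class $C^{1,1}$ with angles $\theta_1,\theta_2$. The curves $X_1(u,0)$ and $X_1(0,v)$ are its principal lines through $X_1(0,0)$, and they have unit speed and geodesic curvatures $k_1$ and $k_2$. If $k_1,k_2$ are smooth, so is the surface.
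\end{Pro}

\begin{proof}
On a square whose size depends only on $\kappa_j$ and $\|k_j\|_\infty$, the integrated form of \eqref{goursat} is a contraction on a ball of $L^\infty$. This gives existence and uniqueness, and $A,B=1+O(|u|+|v|)$. The same estimate in $L^1$ shows that uniformly bounded data converging in $L^1$ give solutions converging in $L^1$. For smooth data the solution is smooth, as one sees by differentiating the integral equations.

Identify the orthonormal frame bundle of $M^2(c_j)$ with its isometry group, which is a matrix group. Then \eqref{frameeq} takes the form $F_j^{-1}dF_j=\Omega_j$. The Maurer--Cartan equations for $\Omega_1,\Omega_2$ are
\[
A_v=-PB,\quad B_u=QA,\quad P_v-Q_u=c_1AB,\quad rP_v-r^{-1}Q_u=\sigma_1\sigma_2c_2AB,
\]
which are the differential equations in \eqref{goursat}. So $F_j$ exists for smooth data. For bounded data we mollify $k_1,k_2$. The corresponding maps $F_j$, normalized at the origin, are uniformly Lipschitz, and a subsequence converges to a solution of \eqref{frameeq}. The Frenet equations on the two axes also pass to the limit. Two Lipschitz solutions satisfy $d(F_j'F_j^{-1})=0$, which proves uniqueness.

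Near the origin $dX_1$ is almost everywhere close to a fixed isometry, so $X_1$ is bi-Lipschitz there. The differential of $f=X_2\circ X_1^{-1}$ agrees almost everywhere with the Lipschitz field of linear maps $e_j\mapsto\sigma_j\wt e_j$. Hence $f$ is of class $C^{1,1}$ and has singular values $\sigma_1,\sigma_2$.
\end{proof}

\subsection{Oscillating diffeomorphisms}
For the rest of this section $(N_1,g)$ and $N_2$ are smooth Riemannian manifolds of dimension $n\geq2$. We embed $N_2$ isometrically in a Euclidean space \cite{N2}, so that the differentials of two maps can be subtracted. Norms of linear maps are operator norms. For a local diffeomorphism $f:N_1\to N_2$ put
\[
\Lambda_f=\log(df^*df).
\]
This is a field of symmetric endomorphisms, with eigenvalues $2\log\sigma_j$.

Fix positive integers $m_1,\dots,m_k$ with sum $n$, where $k\geq2$. Let $\tau=(\tau_1,\dots,\tau_k)$ be strictly decreasing. For a symmetric endomorphism $\Lambda$, let $\dist(\Lambda,\tau)$ be the distance, in the maximum norm, between its decreasing list of eigenvalues and the list in which $\tau_i$ is repeated $m_i$ times. If this distance is small, the eigenvalues near $\tau_i$ define a spectral subspace $E_i$ of dimension $m_i$, with orthogonal projection $\pi_i$. The \emph{defect}
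\[
D_\tau(\Lambda)=\sum_i\tau_i\pi_i-\Lambda
\]
then depends smoothly on $(\tau,\Lambda)$, and its norm is $\dist(\Lambda,\tau)$.

Let $\mathcal T$ be a compact set of strictly decreasing $k$-tuples. Put $N=2^n$ and $G_0=\frac12(1+2N)^2$.

\begin{Pro}\label{step}
There are $C,\delta_0>0$, depending only on $\mathcal T$ and the $m_i$, such that the following holds for $0<\delta\leq\delta_0$. Let $\tau:N_1\to\mathcal T$ and $f:N_1\to N_2$ be smooth, with $\dist(\Lambda_f,\tau)\leq\delta$. Let $v,v'$ be smooth unit sections of $E_i,E_{i+1}$ over a coordinate domain $U$, and let $\mu\in C_c^\infty(U)$ satisfy $\mu^2\leq\delta$. Then there are a volume preserving diffeomorphism $\varphi$ of $N_1$ and a smooth function $G$ near $\supp\mu$, with $\frac12\leq G\leq G_0$, such that
\begin{gather*}
|d(f\circ\varphi)-df|\leq C\delta^{1/2},\\
\big|D_\tau(\Lambda_{f\circ\varphi})-D_\tau(\Lambda_f)+G\mu^2\,(v\otimes v-v'\otimes v')\big|\leq C\delta^{3/2}.
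\end{gather*}
The map $\varphi$ is the identity outside $\supp\mu$, and it can be taken arbitrarily $C^0$-close to the identity.
\end{Pro}

\begin{proof}
\underline{Step 1: a periodic model.} Let $\R$ act on the unit sphere of $\mathbb C^N$ by
\[
y\cdot z=(e^{\sqrt{-1}\,jy}z_j)_{j=1}^N,
\]
and put $a(z)=\sqrt2\,\mathrm{Re}\sum_jz_j$. On every orbit $a$ has mean $0$ and $a^2$ has mean $1$. Also $a^2\leq2N$. For a smooth function with mean zero on every orbit, let $\partial^{-1}$ denote its primitive along the orbits with mean zero. It is again a smooth function on the sphere.

Fix $x\in U$. Put $s_1=e^{\tau_i(x)}$, $s_2=e^{\tau_{i+1}(x)}$ and $p_j=\sqrt{(s_1-s_2)/s_j}$. Write $a=a(z)$ and $a'=a(z')$, and define $H(x,z,z')=\mu H_1+\mu^2H_2$ by
\begin{gather*}
H_1=p_1\,\partial^{-2}a'-p_2\,\partial^{-2}a,\\
H_2=\frac14\,\partial^{-1}(a^2-1)\,\partial^{-1}(a'^2-1)-\frac{s_1+s_2}{2\sqrt{s_1s_2}}\,\partial^{-1}a\,\partial^{-1}a' .
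\end{gather*}
For $y\in T_xN_1$ put $y_1=g(v,y)$ and $y_2=g(v',y)$. The function $H(x,y_1\cdot z,y_2\cdot z')$ of $y$ defines on $T_xN_1$ the divergence free field
\[
Y=(\partial_2H)\,v-(\partial_1H)\,v'=\mu Y_1+\mu^2Y_2 .
\]
Let $L=L(x,z,z')$ be the differential at $y=0$ of its time one map. Then $L$ preserves the plane $\Pi$ spanned by $v,v'$, has determinant $1$, and is the identity on $\Pi^\perp$. In $C^1$, the time one map is $y+\mu Y_1+\mu^2(Y_2+\frac12DY_1\,Y_1)+O(|\mu|^3)$. So the matrix of $L$ on $\Pi$ has entries
\begin{align*}
L_{11}&=1+\mu^2\big(\tfrac12p_1p_2aa'+\partial_1\partial_2H_2\big)+O(|\mu|^3),&L_{12}&=\mu p_1a'+O(\mu^2),\\
L_{22}&=1+\mu^2\big(\tfrac12p_1p_2aa'-\partial_1\partial_2H_2\big)+O(|\mu|^3),&L_{21}&=\mu p_2a+O(\mu^2).
\end{align*}
Let $S_0=\sum_je^{\tau_j}\pi_j$. The trace of $L^*S_0L$ on $\Pi$ is
\[
s_1(L_{11}^2+L_{12}^2)+s_2(L_{21}^2+L_{22}^2)=s_1+s_2+(s_1-s_2)\,G\mu^2+O(|\mu|^3),
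\]
where
\begin{equation}\label{key}
G=a^2+a'^2+\frac{s_1+s_2}{\sqrt{s_1s_2}}\,aa'+2\,\partial_1\partial_2H_2=\frac12(1+a^2)(1+a'^2).
\end{equation}
In particular $\frac12\leq G\leq G_0$. The essential point is that $G$ remains positive where both waves vanish.

The determinant of $L^*S_0L$ on $\Pi$ is $s_1s_2$. Its eigenvalues there are therefore $s_1e^\ep$ and $s_2e^{-\ep}$, with $\ep=G\mu^2+O(|\mu|^3)$. The corresponding eigenvectors are $v+O(|\mu|)$ and $v'+O(|\mu|)$. On $\Pi^\perp$ nothing has changed. Hence
\[
D_\tau(\log L^*S_0L)=-G\mu^2(v\otimes v-v'\otimes v')+O(|\mu|^3).
\]
Now let $S=df^*df=S_0+O(\delta)$. The map $(L,S)\mapsto D_\tau(\log L^*SL)$ vanishes at $(I,S_0)$ and has bounded second derivatives near that point. Since $|L-I|\,|S-S_0|=O(\delta^{3/2})$, it follows that
\begin{equation}\label{model}
D_\tau(\log L^*SL)=D_\tau(\Lambda_f)-G\mu^2(v\otimes v-v'\otimes v')+O(\delta^{3/2}).
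\end{equation}
All constants so far depend only on $\mathcal T$ and the $m_i$.

\underline{Step 2: transfer to the manifold.} The forms $\xi=g(v,\cdot)$ and $\xi'=g(v',\cdot)$ need not be integrable, and this is why $N$ frequencies are used. Regard $U$ as an open subset of $\R^n$. Choose $\chi\in C_c^\infty((-1,1)^n)$ with $\sum_{I\in\mathbb Z^n}\chi(x-I)^2=1$. Number the classes of $\mathbb Z^n$ modulo $2$ by $j(I)\in\{1,\dots,N\}$. For small $t>0$ and $x$ near $\supp\mu$, define $Z_t(x)\in\mathbb C^N$ by
\[
Z_t(x)_j=\sum_{j(I)=j}\chi(x/t-I)\exp\big(\sqrt{-1}\,j\,t^{-2}\xi_{tI}(x)\big).
\]
Here $\xi_{tI}$ is the value of $\xi$ at the point $tI$, regarded as a linear function on $\R^n$. The terms of each sum have disjoint supports, so $|Z_t|=1$. Define $Z_t'$ in the same way from $\xi'$, and put
\[
H_t(x)=t^4H(x,Z_t(x),Z_t'(x)),\qquad
Y_t^l=\frac1{\sqrt{\det g}}\sum_m\partial_m\Big(\sqrt{\det g}\;H_t\,(v^lv'^m-v'^lv^m)\Big).
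\]
The field $Y_t$ is supported in $\supp\mu$, and it is divergence free by antisymmetry. Let $\varphi_t$ be its time one map. As $Y_t=O(t^2)$, the maps $\varphi_t$ tend uniformly to the identity. We claim that, uniformly in $x\in\supp\mu$,
\begin{equation}\label{limit}
D\varphi_t(x)-L(x,Z_t(x),Z_t'(x))\to0\qquad(t\to0).
\end{equation}

By compactness it is enough to check this along sequences $t\to0$ and $x_t\to x$ for which $Z_t(x_t)\to z$ and $Z_t'(x_t)\to z'$. Evaluate everything at $x_t+t^2y$. For bounded $y$, only boundedly many indices $I$ contribute, and for these $tI\to x$. The $y$-derivatives of the cut-off functions are $O(t)$. Hence
\[
Z_t(x_t+t^2y)\to\xi_x(y)\cdot z,\qquad Z'_t(x_t+t^2y)\to\xi'_x(y)\cdot z'
\]
in $C^\infty_{\rm loc}$. So the rescaled fields $t^{-2}Y_t(x_t+t^2y)$ converge in $C^\infty_{\rm loc}$ to the bounded field $Y$ of Step 1. Their time one maps then converge in $C^1_{\rm loc}$, which proves \eqref{limit}.

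By \eqref{limit} we have $d(f\circ\varphi_t)=df\circ L+o(1)$ uniformly on $\supp\mu$. The proposition follows from \eqref{model} on taking $\varphi=\varphi_t$ with $t$ small, and evaluating \eqref{key} at $(Z_t,Z_t')$.
\end{proof}

\subsection{Reduction of the defect}
Proposition \ref{step} moves eigenvalues apart. The directions in which it allows us to move form the cone
\[
\mathcal C=\Big\{\lambda\in\R^k\;\Big|\;\sum_{j\leq i}m_j\lambda_j>0\ \text{ for } i<k,\quad\sum_{j\leq k}m_j\lambda_j=0\Big\}.
\]

\begin{Pro}\label{stage}
Let $\mathcal K\subset\mathcal C$ be compact. For every sufficiently small $b>0$ there are $C,\delta_0>0$ such that the following holds for $0<\delta\leq\delta_0$. Let $\tau:N_1\to\mathcal T$, $\lambda:N_1\to\mathcal K$ and $f:N_1\to N_2$ be smooth. Suppose that $\tr\Lambda_f$ and $\sum m_i\tau_i$ are equal to the same constant, and that
\[
\dist(\Lambda_f,\tau-\delta\lambda)\leq b\delta .
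\]
Then for every positive continuous function $\ep$ on $N_1$ there is a smooth map $f':N_1\to N_2$ with
\[
\tr\Lambda_{f'}=\tr\Lambda_f,\qquad\dist(\Lambda_{f'},\tau)\leq\tfrac12b\delta,\qquad|df'-df|\leq C\delta^{1/2},\qquad d_{N_2}(f',f)<\ep .
\]
\end{Pro}

\begin{proof}
Cover $N_1$ by the open stars of the vertices of the barycentric subdivision of a fine triangulation. This is a locally finite cover by contractible, relatively compact coordinate domains $U$. It consists of $n+1$ families of pairwise disjoint sets. Choose $\chi_U\in C_c^\infty(U)$ with $\sum\chi_U^2=1$.

Over $U$ choose a smooth orthonormal frame $(u_l)$ of $E_i$. Let $V_i$ consist of the fields $u_l$ and $(u_l\pm u_m)/\sqrt2$, for $l<m$. The tensors $v\otimes v$, $v\in V_i$, span the symmetric endomorphisms of $E_i$, and their average is $\pi_i/m_i$. Consequently the tensors
\begin{equation}\label{pairs}
v\otimes v-v'\otimes v',\qquad(v,v')\in V_i\times V_{i+1},\quad1\leq i<k,
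\end{equation}
span the trace free symmetric endomorphisms that preserve every $E_i$. Moreover
\[
\sum_i\lambda_i\pi_i=\sum_{i<k}\Big(\sum_{j\leq i}m_j\lambda_j\Big)\Big(\frac{\pi_i}{m_i}-\frac{\pi_{i+1}}{m_{i+1}}\Big)
\]
is a combination of all the tensors \eqref{pairs}, with coefficients between two positive constants. The difference $\delta^{-1}D_\tau(\Lambda_f)-\sum\lambda_i\pi_i$ lies in their span and has norm at most $b$. We expand it by a fixed linear rule. For small $b$, this writes $\delta^{-1}D_\tau(\Lambda_f)$ on $U$ as a combination of the tensors \eqref{pairs} with smooth, positive, bounded coefficients. Multiplying by $\delta\chi_U^2$ and summing, we get
\begin{equation}\label{decomp}
D_\tau(\Lambda_f)=\sum\mu^2\,(v\otimes v-v'\otimes v').
\end{equation}
Each amplitude $\mu$ is smooth, has compact support in some $U$, and satisfies $\mu^2\leq C_1\delta$. The terms fall into $n_0$ families with pairwise disjoint supports, where $n_0$ depends only on the $m_i$.

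Apply Proposition \ref{step} to one term, with amplitude $\mu/\sqrt{2G_0}$. Up to an error $O(\delta^{3/2})$, the defect of the new map is the right side of \eqref{decomp} with this $\mu$ replaced by the smooth function
\[
\mu\,\sqrt{1-G/(2G_0)} .
\]
Thus $\mu^2$ is multiplied everywhere by at most $1-1/(4G_0)$. We treat all terms of one family simultaneously, and we treat each family $R$ times. In each application we use, in place of $v,v'$, their normalized projections onto the spectral subspaces of the current map.

By induction over these $Rn_0$ applications, the current differential is $df+O(\delta^{1/2})$. So the projected fields differ from $v,v'$ by $O(\delta^{1/2})$, and this only adds $O(\delta^{3/2})$ to the error. The current defect remains $O(\delta)$, so for small $\delta$ Proposition \ref{step} continues to apply, with a fixed multiple of $\delta$. The final map $f'$ satisfies
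\[
|D_\tau(\Lambda_{f'})|\leq n_0C_1\Big(1-\frac1{4G_0}\Big)^R\delta+C_R\,\delta^{3/2}.
\]
Choose first $R$ and then $\delta_0$ so that this is at most $b\delta/2$. The constant Jacobian is unchanged because we only compose with volume preserving maps. These maps can be chosen as close to the identity as we like on each $U$ separately, which gives $d_{N_2}(f',f)<\ep$.
\end{proof}

\section{Main Theorems}

We begin with the classification of surfaces. The curvatures $c_1,c_2$ are arbitrary and may both vanish.

\begin{Th}\label{T1}
Let $M^2$ be a constant angle surface in $M^2(c_1)\times M^2(c_2)$, of class $C^{1,\alpha}$ for some $\alpha>0$. Then one of the following holds in a neighbourhood of every point.
\begin{enumerate}
\item Both angles belong to $\{0,\frac\pi2\}$, and $M^2$ is an open part of $M^2(c_1)\times\{p_2\}$, of $\{p_1\}\times M^2(c_2)$, or of a product of two curves.
\item $\theta_1=\theta_2=\theta\in(0,\frac\pi2)$, $c_1=c_2\tan^2\theta$, and $M^2$ is the graph of a homothety of ratio $\tan\theta$.
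\item Exactly one angle $\theta$ belongs to $(0,\frac\pi2)$. If the other is $0$, then $M^2$ is the graph of $x\mapsto\gamma(s(x)\tan\theta)$, where $s$ is a $C^1$ signed distance function from a curve in $M^2(c_1)$ and $\gamma$ is a unit speed curve in $M^2(c_2)$. If the other is $\frac\pi2$, the same holds with the factors interchanged and $\cot\theta$ in place of $\tan\theta$.
\item $0<\theta_2<\theta_1<\frac\pi2$, the surface is of class $C^{1,1}$, and it is congruent to the surface $M(k_1,k_2)$ of Proposition \ref{exist}. Here $k_1,k_2\in L^\infty$ are the geodesic curvatures of the two principal lines through the point. The surface is smooth near the point if and only if $k_1,k_2$ are smooth near $0$.
\end{enumerate}
Conversely, all these surfaces have constant angles, and every pair $k_1,k_2\in L^\infty$ occurs in (4).
\end{Th}

\begin{proof}
In case (1) the projections have constant ranks $(2,0)$, $(0,2)$ or $(1,1)$, and the claim follows from the rank theorem. In case (2) the surface is the graph of a $C^1$ local homothety, which is smooth by the Myers--Steenrod theorem. This gives the relation between the curvatures.

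In case (3), with $\theta_2=0$, the rank theorem gives $f(x)=\gamma(s(x)\tan\theta)$, where $\gamma$ has unit speed and $s$ is a $C^1$ function with $|\nabla s|=1$. We may assume that $s$ vanishes at the given point. Near that point, $|s|$ is at most the distance to the curve $s=0$. An integral curve of $\nabla s$ shows that equality holds. The other half of (3) is symmetric.

Now let $0<\theta_2<\theta_1<\frac\pi2$. By Proposition \ref{lip}, $f$ is of class $C^{1,1}$, so $e_1,e_2$ are Lipschitz and the principal lines are unique. Let $\gamma_1(u)$ and $\gamma_2(v)$ be the lines through the given point, parametrized by arc length in $M^2(c_1)$. Let $X_1(u,v)$ be the intersection of the $2$-line through $\gamma_1(u)$ with the $1$-line through $\gamma_2(v)$. By transversality and Gronwall's inequality, $X_1$ is a bi-Lipschitz chart. By the second assertion of Proposition \ref{lip}, in this chart
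\[
\omega^1=A\,du,\qquad\omega^2=B\,dv,\qquad\Phi=P\,du,\qquad\Psi=Q\,dv,
\]
with bounded coefficients. For bounded forms with bounded differential, exterior differentiation commutes with bi-Lipschitz changes of variables. Hence \eqref{kappa} and \eqref{structure} give the differential equations in \eqref{goursat}, in the sense of distributions.

The integrals of $A\,du$ and $P\,du$ over a fixed $u$-interval are the integrals of $\omega^1$ and $d\phi+\rho_1$ over an arc of a $1$-line, so they are continuous in $v$. For $v=0$ they are the length and the total geodesic curvature of an arc of $\gamma_1$. This gives the initial conditions for $A$ and $P$. Those for $B$ and $Q$ follow in the same way. Finally $X_1$ and $X_2=f\circ X_1$ satisfy \eqref{frameeq}. The remaining assertions about case (4) now follow from Proposition \ref{exist}. The converse in cases (1)--(3) is immediate.
\end{proof}

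\begin{Rm}
The system \eqref{goursat} has the first integrals
\[
P^2+\kappa_1A^2=k_1(u)^2+\kappa_1,\qquad Q^2+\kappa_2B^2=k_2(v)^2+\kappa_2 .
\]
The normal forms of \cite[Section 4]{DK} arise when each of them is positive or vanishes identically. Theorem \ref{T1} also covers the surfaces, smooth or not, for which they are negative or change sign.
\end{Rm}

The next theorem shows that the hypothesis $\alpha>0$ cannot be dropped. Let $\theta_1\geq\dots\geq\theta_n$ be numbers in $(0,\frac\pi2)$, not all equal. Let $\tau_1>\dots>\tau_k$ be the distinct values of $2\log\tan\theta_j$, and let $m_1,\dots,m_k$ be their multiplicities.

\begin{Th}\label{T2}
Let $N_1,N_2$ be Riemannian manifolds of dimension $n\geq2$, with $N_2$ complete. Let $f_0:N_1\to N_2$ be a smooth local diffeomorphism with $\Lambda_{f_0}=\sum\tau_i^0\pi_i^0$. Here the $\pi_i^0$ are the projections of a smooth orthogonal splitting of $TN_1$ with ranks $m_i$, and $\tau_1^0\geq\dots\geq\tau_k^0$ are smooth functions. Assume that $\tau-\tau^0$ takes its values in a compact subset of $\mathcal C$.

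Then for every positive continuous function $\ep$ there is a $C^1$ map $f$, with $d_{N_2}(f,f_0)<\ep$, whose graph has the constant angles $\theta_1,\dots,\theta_n$. No nonempty open part of the graph is of class $C^{1,\alpha}$ for any $\alpha>0$.

In particular, for all $c_1,c_2$ and all $0<\theta_2<\theta_1<\frac\pi2$, there are $C^1$ surfaces in $M^2(c_1)\times M^2(c_2)$ with these constant angles, no open part of which appears in Theorem \ref{T1}.
\end{Th}

\begin{proof}
Put $\lambda=\tau-\tau^0$. Let $\mathcal T$ be a compact neighbourhood of $\tau$ consisting of strictly decreasing tuples. Take $b,\delta_0$ from Proposition \ref{stage}, with $b\leq\inf\lambda_1$. Fix $0<\delta_1\leq\min(\delta_0,\frac14)$ such that $\tau-s\lambda$ takes values in $\mathcal T$ for $0\leq s\leq2\delta_1$, and put $\delta_q=2^{1-q}\delta_1$. We construct smooth maps $f_q$, $q\geq1$, with the same Jacobian as $f_0$ and with
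\begin{equation}\label{induction}
\dist(\Lambda_{f_q},\tau-2\delta_q\lambda)\leq b\delta_q .
\end{equation}

The functions $\tau_i^0$ may coincide, so to obtain $f_1$ we first separate them by changing the metric. Choose a strictly decreasing tuple $\lambda^*$ with $\sum m_i\lambda_i^*=0$. For $\eta>0$, let $g'$ be obtained by multiplying $g$ by $e^{-\eta\lambda_i^*}$ on the $i$-th summand of the splitting. It has the same volume element as $g$. With respect to $g'$, the eigenvalues of $\Lambda_{f_0}$ are $\tau^0+\eta\lambda^*$. The tuples
\[
\tau^0+\eta\lambda^*+s\lambda=(1-s)\tau^0+s\tau+\eta\lambda^*,\qquad0\leq s\leq1-2\delta_1,
\]
lie in a compact set of strictly decreasing tuples. Apply Proposition \ref{stage} for this set and for the metric $g'$, finitely many times, increasing $s$ by equal small amounts. We obtain a map $f_1$ whose eigenvalues with respect to $g'$ are within $\eta$ of $\tau-2\delta_1\lambda+\eta\lambda^*$. By the min-max principle, returning to $g$ changes them by at most $\eta\max|\lambda_i^*|$. So \eqref{induction} holds for $q=1$ if $\eta$ is small.

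Given $f_q$, apply Proposition \ref{stage} with $\delta=\delta_q$ and with target $\tau-\delta_q\lambda=\tau-2\delta_{q+1}\lambda$. This gives $f_{q+1}$, with $|df_{q+1}-df_q|\leq C\delta_q^{1/2}$. The $C^0$-changes can be made as small as we wish, and $\sum\delta_q^{1/2}<\infty$. Hence $f_q$ converges in $C^1$ to a map $f:N_1\to N_2$ with $d_{N_2}(f,f_0)<\ep$. By \eqref{induction}, its graph has the required angles.

To exclude H\"older continuity of $df$, we impose one more condition during the construction. Exhaust $N_1$ by compact sets $\Omega_q$. Once $f_q$ is known, choose $0<\ell_q\leq\delta_q^q$ such that
\[
|f_q(\exp_x\ell_qY)-f_q(x)-\ell_q\,df_q(Y)|\leq\delta_q^2\ell_q
\]
for all unit vectors $Y$ at points $x\in\Omega_q$. Make all later changes so small that $|f-f_q|\leq\delta_q^2\ell_q$. If $f$ were $C^{1,\alpha}$ near $x$, then at $x$ we would have $|df-df_q|\leq3\delta_q^2+O(\ell_q^\alpha)=o(\delta_q)$. But the largest eigenvalue of $\Lambda_f$ is $\tau_1$, and by \eqref{induction} that of $\Lambda_{f_q}$ is at most $\tau_1-b\delta_q$. This is a contradiction.

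For the last assertion, choose local coordinates on both factors in which the area forms are standard and the metrics are Euclidean at the origin. Let $f_0$ be the linear map $\diag(\sigma_1',\sigma_2')$, where $\sigma_2<\sigma_2'<\sigma_1'<\sigma_1$ and $\sigma_1'\sigma_2'=\sigma_1\sigma_2$. It satisfies the hypotheses on a small disc.
\end{proof}

Finally we turn to complete submanifolds. Let $\varrho$ be the Radon--Hurwitz function: if $l$ is an odd multiple of $2^{4p+q}$ with $0\leq q\leq3$, then $\varrho(l)=8p+2^q$. By the theorem of Adams \cite{A}, the maximal number of pointwise independent vector fields on $S^n$ is $\varrho(n+1)-1$.

\begin{Th}\label{T3}
Let $n\geq2$, let $\theta_1\geq\dots\geq\theta_n$ be numbers in $(0,\frac\pi2)$, and let $m$ be the largest of their multiplicities. There is a complete $C^1$ submanifold $M^n$ of $M^n(c_1)\times M^n(c_2)$ with these constant angles if and only if one of the following holds:
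\begin{enumerate}
\item $c_1=c_2=0$;
\item $c_1,c_2<0$ and $\tan^2\theta_n\leq c_1/c_2\leq\tan^2\theta_1$;
\item $c_1,c_2>0$, $\ \prod_i\tan\theta_i=(c_1/c_2)^{n/2}$ and $n-m\leq\varrho(n+1)-1$.
\end{enumerate}
In cases (1) and (2) it can be chosen smooth.
\end{Th}

\begin{proof}
Let $M^n$ be such a submanifold. Both projections are local diffeomorphisms that change lengths by bounded factors. By completeness they are coverings, and hence diffeomorphisms. So $M^n$ is the graph of a globally bi-Lipschitz diffeomorphism $f$ with constant Jacobian $\prod\sigma_i$. Compactness and exponential volume growth are preserved by $f$, so $c_1$ and $c_2$ have the same sign or both vanish. If both vanish, linear maps realize all angles.

Let $c_1,c_2<0$. The image of a ball of radius $R$ lies in a ball of radius $\sigma_1R$. Comparing volumes as $R\to\infty$ gives $\sqrt{-c_1}\leq\sigma_1\sqrt{-c_2}$. The same argument for $f^{-1}$ gives the other inequality in (2). Conversely, if (2) holds, there is a symmetric matrix $S$ with eigenvalues $\sigma_i^2$ and $(S^{-1})_{nn}=c_2/c_1$. On the half-space $x_n>0$, the metrics
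\[
\frac{|dx|^2}{|c_1|x_n^2}\qquad\text{and}\qquad\frac{\langle S\,dx,dx\rangle}{|c_1|x_n^2}
\]
are complete. A linear change of coordinates shows that their curvatures are $c_1$ and $c_1(S^{-1})_{nn}=c_2$. The graph of the identity map has the required angles.

Let $c_1,c_2>0$. Comparing total volumes gives the product condition in (3). The eigenspaces of $df^*df$ split $TS^n$ into orientable bundles whose ranks $m_i$ are the multiplicities of the angles. We now argue as in \cite[\S27]{S}. The clutching map of $TS^n$ can be taken with values in $\prod SO(m_i)$. Its class in $\pi_{n-1}(SO(n))$ is the sum of the classes of the blocks, and each of these lies in the image of $\pi_{n-1}(SO(m))$. So $TS^n$ has a trivial summand of rank $n-m$, and Adams' theorem gives $n-m\leq\varrho(n+1)-1$.

Conversely, assume (3), and let $f_0$ be a homothety between the two spheres. If all angles are equal, its graph is the required submanifold. Otherwise, $n-m$ orthonormal vector fields give a smooth orthogonal splitting of $TS^n$ with ranks $m_i$. By the product condition, $\Lambda_{f_0}=\bar\tau I$ with $\bar\tau=\frac1n\sum m_i\tau_i$. Since $\tau$ is strictly decreasing, $(\tau_i-\bar\tau)_i$ belongs to $\mathcal C$. Theorem \ref{T2} now gives a compact graph with the required angles.
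\end{proof}

\begin{Rm}
For even $n$, condition (3) leaves only the graphs of homotheties. For $n=3$ and $n=7$ it reduces to the product condition. We do not decide which angles in (3) can be realized by smooth submanifolds. Regularity does affect global results: smooth complete constant angle surfaces in $\R^2\times\R^2$ are extrinsic products \cite{BDOR}, whereas Theorem \ref{T2}, applied to a linear map, gives complete $C^1$ examples that are nowhere of class $C^{1,\alpha}$.
\end{Rm}

\end{document}
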